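\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cp}{\mathbin{;}}
\newcommand{\rs}{\mathbin{\dagger}}
\newcommand{\Rel}{\mathbf{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SRA}{\Sigma_{\mathsf{RA}}}
\newcommand{\SL}{\Sigma_{\mathsf{L}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The calculus of relations without lattice operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03G15, 03B25, 03B47, 06F05}
\keywords{calculus of relations, relation algebra, equational theory, decidability, Lambek calculus}

\begin{abstract}
We determine which reducts of Tarski's calculus of relations have a decidable equational theory. The theory is undecidable precisely when the signature contains composition, complement and at least one further operation or constant. The same holds over finite sets. For composition and complement alone, every valid equation follows from associativity and double complementation, which answers a question of Nakamura. The undecidability proof rests on a relation resembling one that Craig and Robinson obtained from a poset and an order automorphism. We use it to detect symmetries without forming unions or intersections. A related construction interprets the whole calculus in the language of composition, its residuals and the identity. Hence the logic of the standard relational models of the Lambek calculus with unit is undecidable and is not finitely axiomatisable.
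\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1941 Tarski~\cite{Tar41} announced that no algorithm recognises the valid laws of the calculus of binary relations (see~\cite{TG87} for a proof). Monk~\cite{Monk64} later showed that the valid equations have no finite basis, and J\'onsson~\cite{Jon91} that every basis needs infinitely many variables. These results raise the question of which operations are responsible.

If either composition or complement is left out, then the equational theory is decidable (cf.~\cite{AB95,Nak}). In the other direction, Nakamura~\cite{Nak} proved that validity and finite validity are undecidable for composition, complement and union, even with one variable. He left open both problems for composition and complement alone, with any number of variables. Undecidability is known in very small signatures for a different problem, the representability of finite algebras~\cite{HJ12,Neu16,HJS}. There the hypotheses are supplied by a multiplication table. In an equational theory they must be built into the terms, and the usual way of doing this needs the Boolean operations.

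A similar gap appears when complement is replaced by the two residuals of composition. Andr\'eka and Mikul\'as~\cite{AM94} proved in 1994 that the Lambek calculus is complete for binary relations, and Mikul\'as~\cite{Mik15} obtained a finite equational basis in the presence of intersection. With both union and intersection there is no finite basis, by a theorem of Hirsch and Mikul\'as~\cite{HM11}. Completeness also fails when a unit is added and read as the identity relation. Kuznetsov~\cite{Kuz23} restored it by allowing non-standard interpretations of the constants, and Kanovich, Kuznetsov and Scedrov~\cite{KKS} proved undecidability for language models with intersection and unit. As far as we know, both decidability and finite axiomatisability have remained open for relational models with the standard unit.

We settle both groups of questions. Our main tool has a parallel in the work of Craig and Robinson~\cite{CR25} on quasi relation algebras. Given a poset $(X,\le)$ and an order automorphism $\alpha$, they define negations by means of the relation $\alpha\cp(\le^c)^\smile$, which we will call a \emph{twisted zero}. We use a relation of a similar form. For an arbitrary relation $W$, the composite ${\le}\cp W\cp(\le^c)^\smile$ has no full row exactly when $W$ maps principal up-sets into principal up-sets. This can be said without lattice operations, and it provides enough symmetry to force a grid.

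Section~\ref{sec:reducts} fixes notation and recalls the known decidable cases. In Section~\ref{sec:cc} we axiomatise the equations of composition and complement (Theorem~\ref{thm:cc}). In Section~\ref{sec:undec} we show that adding any other symbol of the calculus, even converse or a single constant, leads to undecidability. This completes the classification (Theorem~\ref{thm:main}). Section~\ref{sec:lambek} treats the residuals and the identity (Theorems~\ref{thm:lambek} and~\ref{thm:nfb}), and Section~\ref{sec:conclusions} lists some remaining questions.

\section{Reducts of the calculus of relations}\label{sec:reducts}

All base sets in this paper are non-empty. We write $\Rel(X)$ for the algebra of all binary relations on $X$ in the signature
$$\SRA=\{\,\cup,\ \cap,\ {}^c,\ \cp\,,\ {}^\smile,\ \bot,\ \top,\ 1,\ d\,\}.$$
Here $R^c=X^2\setminus R$, the relation $R^\smile$ is the converse of $R$, and $R\cp S$ consists of the pairs $(x,y)$ with $(x,z)\in R$ and $(z,y)\in S$ for some $z$. The four constants denote $\varnothing$, $X^2$, the identity $\id_X$ and its complement. For $\Sigma\subseteq\SRA$, a $\Sigma$-equation is \emph{valid} if it holds in every $\Rel(X)$, and \emph{finitely valid} if it holds in $\Rel(X)$ for every finite $X$. Once a valuation is fixed, we do not distinguish a term from its value.

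For $R\subseteq X^2$, the \emph{row} of $R$ at $x$ is $xR=\{\,y\mid (x,y)\in R\,\}$, and the \emph{column} at $y$ is $Ry=\{\,x\mid(x,y)\in R\,\}$. A row or column is \emph{full} if it equals $X$. For $A\subseteq X$ we put $AR=\bigcup_{x\in A}xR$. The relative sum and the residuals are the derived operations
\begin{align*}
R\rs S&=(R^c\cp S^c)^c=\{\,(x,y)\mid xR\cup Sy=X\,\},\\
R\backslash S&=(R^\smile\cp S^c)^c=\{\,(x,y)\mid Rx\subseteq Sy\,\},\\
S/R&=(S^c\cp R^\smile)^c=\{\,(x,y)\mid yR\subseteq xS\,\}.
\end{align*}

The next proposition is known (cf.~\cite{AB95,Nak}). We include the short argument since it forms part of the classification.

\begin{prop}\label{prop:easy}
If $\Sigma\subseteq\SRA$ omits composition or omits complement, then validity and finite validity of $\Sigma$-equations coincide and are decidable.
\end{prop}

\begin{proof}
It is enough to bound the size of a counterexample. Suppose $(x,y)\in s\setminus t$ in $\Rel(X)$. For $Y\subseteq X$, let $u^Y$ be the value of a term $u$ in $\Rel(Y)$ when the values of the variables are restricted to $Y$. If composition is absent, then $u^Y=u\cap Y^2$, so $Y=\{x,y\}$ gives a counterexample. If complement is absent, then $u^Y$ is monotone in $Y$. Choosing at most one intermediate point for each composition in $s$, and adding $x$ and $y$, we get a set $Y$ with $(x,y)\in s^Y$. Since $t^Y\subseteq t$, we have $(x,y)\notin t^Y$.
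\end{proof}

A \emph{domino system} is a triple $\mathcal D=(T,H,V)$, where $T$ is a finite non-empty set and $H,V\subseteq T^2$. For $M=\omega$ or $M=\mathbb Z_N$, a \emph{tiling} of $M^2$ is a map $f\colon M^2\to T$ such that
$$(f(m,n),f(m+1,n))\in H\quad\text{and}\quad(f(m,n),f(m,n+1))\in V$$
for all $m,n\in M$. Two disjoint sets are \emph{recursively inseparable} if no recursive set contains one and is disjoint from the other.

\begin{thm}[Gurevich and Koryakov~\cite{GK72}; see {\cite[Section 3.1]{BGG97}}]\label{thm:GK}
The domino systems that do not tile $\omega^2$ and those that tile $\mathbb Z_N^2$ for some $N\ge1$ form recursively inseparable sets.
\end{thm}

\section{Composition and complement}\label{sec:cc}

We will show that the valid $\{\cp,{}^c\}$-equations are exactly the consequences of
\begin{equation}\label{eq:basis}
(x\cp y)\cp z\approx x\cp(y\cp z)\qquad\text{and}\qquad (x^c)^c\approx x.
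\end{equation}

A \emph{literal} is a variable or the complement of a variable. The symbol $\circ$ ranges over the two \emph{operators} $\cp$ and $\rs$. A term is \emph{normal} if it is built from literals by the operators and has no subterm $(u\circ v)\circ w$ in which the two displayed operators are the same. The laws~\eqref{eq:basis} imply that $\rs$ is associative and that complement interchanges the operators. So they convert every $\{\cp,{}^c\}$-term to a normal term in polynomial time.

Erasing the brackets from a normal term leaves its \emph{word} $\ell_1\circ_1\ell_2\circ_2\cdots\circ_{n-1}\ell_n$. We will separate distinct normal terms by valuations in which a row can be computed by reading this word from left to right.

For $A\subseteq X$ and $R\subseteq X^2$, put
$$A\cp R=\bigcup_{x\in A}xR\qquad\text{and}\qquad A\rs R=\bigcap_{x\in X\setminus A}xR,$$
the empty intersection being $X$. Then $x(R\circ S)=(xR)\circ S$ for both operators. Let $\langle x\rangle_{;}=\{x\}$ and $\langle x\rangle_\dagger=X\setminus\{x\}$, so that $\langle x\rangle_\circ\circ R=xR$.

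Call a valuation \emph{padded} if there are four distinct points $a_1,a_2,b_1,b_2$ such that every variable has full rows at $a_1,a_2$ and empty rows at $b_1,b_2$.

\begin{lem}\label{lem:padded}
Under a padded valuation, the following hold for every normal term $t$.
\begin{enumerate}[\normalfont (i)]
\item If $A\in\{\varnothing,X\}$, then $A\cp t=A\rs t=A$.
\item If $C=\{a_1,b_1\}$, then $C\cp t=X$ and $C\rs t=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that, for $i=1,2$, one of the rows $a_it$ and $b_it$ is full and the other is empty. Both items follow from this. The claim is clear for literals. If $t=u\circ v$ and the claim holds for $u$ and $v$, then (i) holds for $v$. Hence $a_it=(a_iu)\circ v=a_iu$, and likewise $b_it=b_iu$.
\end{proof}

\begin{lem}\label{lem:thread}
Let $t$ be a normal term with word $\ell_1\circ_1\cdots\circ_{n-1}\ell_n$, and let $0\le m<n$. Fix a padded valuation and points $x_0,\dots,x_m$ such that $x_{k-1}\ell_k=\langle x_k\rangle_{\circ_k}$ for $1\le k\le m$.
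\begin{enumerate}[\normalfont (i)]
\item If $m=n-1$, then $x_0t=x_m\ell_n$.
\item If an occurrence of a subterm $u$ begins at the literal in position $m+1$, and $x_mu\in\{\varnothing,X\}$, then $x_0t=x_mu$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $t$. Both items are trivial for literals, so let $t=t_1\circ_kt_2$. Whenever $k\le m$, item (i) for $t_1$ gives $x_0t_1=\langle x_k\rangle_{\circ_k}$, and therefore $x_0t=x_kt_2$. The induction hypothesis for $t_2$ now proves (i), and it proves (ii) when $u$ lies in $t_2$. If $u$ lies in $t_1$, then $x_0t_1=x_mu$ by induction, and Lemma~\ref{lem:padded}(i) applies. If $u=t$, then $m=0$ and there is nothing to prove.
\end{proof}

\begin{thm}\label{thm:cc}
For a $\{\cp,{}^c\}$-equation, the following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item it follows from~\eqref{eq:basis};
\item it is valid;
\item it is finitely valid.
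\end{enumerate}
These conditions are decidable in polynomial time.
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). The remaining assertions follow once we separate any two distinct normal terms $s$ and $t$ over a finite set. In each case below, $X$ consists of four padding points and the distinct points named in that case. We prescribe a row of a literal by prescribing the corresponding row of its variable. Rows that are not mentioned are arbitrary.

\emph{Case 1: the words of $s$ and $t$ differ.} Let $m\ge0$ be greatest such that they have a common prefix $\ell_1\circ_1\cdots\ell_m\circ_m$, and let $\ell$ and $\ell'$ be the next literals. Take points $p_0,\dots,p_m$ with $p_{k-1}\ell_k=\langle p_k\rangle_{\circ_k}$ for $1\le k\le m$.

If $\ell\ne\ell'$, we can set $p_m\ell=X$ and $p_m\ell'=\varnothing$. Lemma~\ref{lem:thread}(ii) then gives $p_0s=X$ and $p_0t=\varnothing$.

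If $\ell=\ell'$, set $p_m\ell=C=\{a_1,b_1\}$, and consider either term. If its word ends at this literal, its row at $p_0$ is $C$ by Lemma~\ref{lem:thread}(i). Otherwise the next operator is the main operator of a subterm $u\circ v$, which begins at some position $h+1$. We have $p_hu=C$ by Lemma~\ref{lem:thread}(i). By Lemmas~\ref{lem:padded}(ii) and~\ref{lem:thread}(ii), the row at $p_0$ is $X$ if $\circ$ is $\cp$ and is $\varnothing$ if $\circ$ is $\rs$. The three possibilities give different rows, and the choice of $m$ puts $s$ and $t$ under different possibilities.

\emph{Case 2: both terms have the word $\ell_1\circ_1\cdots\circ_{n-1}\ell_n$.} Let $e_s(i)$ be the position of the last literal in the subterm of $s$ with main operator $\circ_i$, and define $e_t$ similarly. The function $e_s$ determines $s$: the main operator has the least index $i$ with $e_s(i)=n$, and one continues recursively. Hence there is a least $i$ with $e_s(i)\ne e_t(i)$. We may assume that $j:=e_s(i)<e_t(i)$.

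We claim that $\circ_i$ and $\circ_j$ are different operators. In $s$, the left argument of $\circ_j$ is the largest subterm ending at position $j$. Its main operator $\circ_{i'}$ therefore satisfies $i'\le i$ and $e_s(i')=j$. If $i'<i$, then $e_t(i')=j$ by minimality. As $i'<i<j$, the operator $\circ_i$ then lies in the right argument of $\circ_{i'}$ in $t$, so $e_t(i)\le j$, a contradiction. Thus $i'=i$, and the claim follows from the normality of $s$. After complementing both terms if necessary, we may assume that $\circ_i$ is $\cp$ and $\circ_j$ is $\rs$.

Take points $p_0,\dots,p_j$ and $q_i,\dots,q_j$, and set
\begin{align*}
p_{k-1}\ell_k&=\langle p_k\rangle_{\circ_k}\quad(1\le k\le j,\ k\ne i), & p_{i-1}\ell_i&=\{p_i,q_i\},\\
q_{k-1}\ell_k&=\langle q_k\rangle_{\circ_k}\quad(i<k\le j), & p_j\ell_{j+1}&=q_j\ell_{j+1}=\varnothing.
\end{align*}
In either term, let $u\cp v$ be the subterm with main operator $\circ_i$, beginning at position $h+1$. By Lemma~\ref{lem:thread}(i), $p_h(u\cp v)=p_iv\cup q_iv$. In $s$ the subterm $v$ ends at position $j$, so the same item shows that this union is
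$$(X\setminus\{p_j\})\cup(X\setminus\{q_j\})=X.$$
In $t$ the subterm $v$ includes position $j+1$, so the union is empty by Lemma~\ref{lem:thread}(ii). One more application of Lemma~\ref{lem:thread}(ii) gives $p_0s=X$ and $p_0t=\varnothing$.
\end{proof}

\section{Undecidable reducts}\label{sec:undec}

The argument has two stages. We first encode tilings using composition, complement and $\top$. We then show that each of the other symbols of $\SRA$ can do the work of $\top$.

\subsection{Twisted zeros}

Let $(X,\le)$ be a poset and $\alpha$ an order automorphism, identified with its graph. Craig and Robinson~\cite[Lemma 3.9 and Theorem 3.12]{CR25} take
$$0=\alpha\cp(\le^c)^\smile=\{\,(x,y)\mid y\not\le\alpha(x)\,\}$$
as the dualising element of an algebra of relations with unit $\le$. Two of its properties matter here: ${\le}\cp0=0$, and $(x,\alpha(x))\notin0$ for all $x$. Together they show that
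\begin{equation}\label{eq:zero}
{\le}\cp\alpha\cp(\le^c)^\smile\ \text{ has no full row.}
\end{equation}

The next lemma says what~\eqref{eq:zero} means for arbitrary relations, and how to state it without converse. A subset of $X$ is \emph{$Z$-small} if it is contained in a row of $Z$.

\begin{lem}\label{lem:twist}
For $Z,W\subseteq X^2$, the following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $AW$ is $Z$-small whenever $A$ is $Z$-small;
\item $Z\cp W\cp(Z^c)^\smile$ has no full row;
\item for some $U\subseteq X^2$, the relation $Z\cp W\cp U$ has no full row and $Z^c\cp U^c$ has no full column.
\end{enumerate}
\end{lem}

\begin{proof}
For any $U\subseteq X^2$ we have
$$(x,y)\notin Z\cp W\cp U\iff(xZ)W\subseteq U^cy,\qquad
(x,y)\notin Z^c\cp U^c\iff U^cy\subseteq xZ.$$
If $U=(Z^c)^\smile$, then $U^cy=yZ$. So the first equivalence shows that (i) and (ii) are equivalent. The second shows that $(y,y)\notin Z^c\cp U^c$ for this $U$ and all $y$, whence (ii) implies (iii). If (iii) holds, then for each $x$ there are $y$ and $x'$ with $(xZ)W\subseteq U^cy\subseteq x'Z$. This gives (i).
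\end{proof}

In this section a \emph{system} is a finite set of conditions $t\approx\bot$, where each $t$ is a $\{\cp,{}^c,\top\}$-term.

\begin{df}
A property of relations $R_1,\dots,R_m$ on $X$ and subsets $A_1,\dots,A_n$ of $X$ is \emph{expressible} if there is a system $\Gamma$, independent of $X$, such that the property holds if and only if the assignment $r_i\mapsto R_i$, $p_j\mapsto A_j\times X$ extends to a solution of $\Gamma$ in $\Rel(X)$.
\end{df}

Expressible properties are closed under conjunction and under existential quantification over relations. They are also closed under existential quantification over subsets, because the values of $p\cp\top$ are exactly the relations $A\times X$.

A relation $R$ has no full row if and only if $(R^c\cp\top)^c=\varnothing$, and no full column if and only if $(\top\cp R^c)^c=\varnothing$. So the conditions in Lemma~\ref{lem:twist} are expressible. The following lemma recovers the Boolean operations on subsets.

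\begin{lem}\label{lem:sets}
Consider expressions built from set variables by the Boolean set operations and the maps $A\mapsto AR$ and $A\mapsto AR^\smile$, where $R$ is a relation variable. Every inclusion between two such expressions is expressible, by a system that can be computed from it.
\end{lem}

\begin{proof}
For $A,B\subseteq X$ we have
\begin{align*}
A\subseteq B&\iff(X\times A)\cp(B\times X)^c=\varnothing,\\
B\subseteq A&\iff(X\times A)^c\cp(B\times X)=\varnothing.
\end{align*}
Thus we can compare $A$ and $B$ as soon as we have terms for $X\times A$ and $B\times X$. The values of $\top\cp q$ are exactly the relations $X\times A$. Using a new variable $q$ and two comparisons, we can therefore pass from a term for $A\times X$ to a term for $X\times A$. It follows that $A\subseteq B$ is expressible. So are $B=X\setminus A$, $B=AR$ and $B=AR^\smile$, in view of
$$(X\times A)^c=X\times(X\setminus A),\quad(X\times A)\cp R=X\times AR,\quad R\cp(A\times X)=AR^\smile\times X.$$

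Next, $A\cap B\subseteq C$ holds if and only if there is a relation $R$ with
$$A\subseteq XR^\smile\qquad\text{and}\qquad(BR)R^\smile\subseteq C.$$
Indeed, given such an $R$, any $x\in A\cap B$ has an $R$-successor and so lies in $(BR)R^\smile$. For the converse take $R=\id_A$. Hence $C=A\cap B$ is expressible. The lemma follows by introducing a set variable for each subexpression.
\end{proof}

\subsection{Encoding tilings by posets}

Let $\mathcal D=(T,H,V)$ be a domino system. We consider relations $Z,W\subseteq X^2$ and sets $P_{a,i}\subseteq X$ for $a\in T$ and $i\in\mathbb Z_4$. Put $I_i=\bigcup_{a\in T}P_{a,i}$. By Lemmas~\ref{lem:twist} and~\ref{lem:sets}, we can compute a system $\Gamma_{\mathcal D}$ expressing the following, for all $a,b\in T$ and $i\in\mathbb Z_4$:
\begin{enumerate}[\normalfont (T1)]
\item the sets $P_{a,i}$ are pairwise disjoint and cover $X$;
\item $I_i\subseteq(I_{i+1}Z^\smile)Z$;
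\item $(P_{a,i}Z^\smile)Z\cap P_{b,i+1}=\varnothing$ if $(a,b)\notin H$;
\item $XW^\smile=X$ and $P_{a,i}W\subseteq\bigcup\{\,P_{a',i}\mid(a,a')\in V\,\}$;
\item $Z$ and $W$ satisfy the conditions of Lemma~\ref{lem:twist}.
\end{enumerate}
Note that $y\in(AZ^\smile)Z$ if and only if $\{x,y\}$ is $Z$-small for some $x\in A$.

\begin{prop}\label{prop:tiling}
Let $\mathcal D$ be a domino system.
\begin{enumerate}[\normalfont (i)]
\item If $\Gamma_{\mathcal D}$ has a solution in some $\Rel(X)$, then $\mathcal D$ tiles $\omega^2$.
\item If $\mathcal D$ tiles some $\mathbb Z_N^2$, then $\Gamma_{\mathcal D}$ has a solution in $\Rel(X)$ for a finite set $X$ with $|X|\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), condition (T1) assigns to each $x\in X$ a tile $a(x)$ and an index $i(x)$. By (T2) we can choose points $x_{m,0}$, for $m\in\omega$, such that $\{x_{m,0},x_{m+1,0}\}$ is $Z$-small and $i(x_{m+1,0})=i(x_{m,0})+1$. By (T4) we can then choose $x_{m,n+1}\in x_{m,n}W$ for all $m$ and $n$. The relation $W$ preserves indices by (T4) and small sets by (T5). Hence, by induction on $n$, the set $\{x_{m,n},x_{m+1,n}\}$ is $Z$-small and $i(x_{m+1,n})=i(x_{m,n})+1$. Now (T3) and (T4) show that $f(m,n)=a(x_{m,n})$ is a tiling.

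For (ii), let $f$ tile $X=\mathbb Z_N^2$. Repeating the pattern, we may assume that $4$ divides $N$. Order $X$ by declaring
$$(m,n)<(m-1,n)\quad\text{and}\quad(m,n)<(m+1,n)\qquad\text{for even }m,$$
with no other strict comparabilities. The map $\alpha(m,n)=(m,n+1)$ is an order automorphism. Set $Z={\le}$ and $W=\alpha$, and let $P_{a,i}$ consist of the pairs $(m,n)$ with $f(m,n)=a$ and $m\equiv i\pmod 4$.

Conditions (T1) and (T4) are immediate, and (T5) is~\eqref{eq:zero}. The points $(m,n)$ and $(m+1,n)$ are comparable, so they lie in the row of the smaller one. This gives (T2). If $(m,n)$ and $(m',n')$ lie in a common row, then $n'=n$ and $m'-m\in\{0,\pm1,\pm2\}$. If also $m'\equiv m+1\pmod4$, then $m'=m+1$, which gives (T3).
\end{proof}

\subsection{Eliminating the universal relation}

Composition, complement, converse and the identity do not define $\top$: the two permutations of a two-element set are closed under all of them. However, it is enough to define $\top$ outside some cases in which our equation will hold trivially.

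\begin{df}\label{df:switch}
A \emph{switch} is a triple of terms $(g,\tau,\kappa)$ in at most one variable such that:
\begin{enumerate}[\normalfont (i)]
\item under every valuation in any $\Rel(X)$, we have $g=\varnothing$, or $\tau=\kappa$, or $(\tau,\kappa)=(X^2,\varnothing)$;
\item if $|X|\ge3$, then some valuation in $\Rel(X)$ gives $g=\tau=X^2$ and $\kappa=\varnothing$.
\end{enumerate}
\end{df}

\begin{lem}\label{lem:switch}
If $\{\cp,{}^c\}\subsetneq\Sigma\subseteq\SRA$, then there is a switch consisting of $\Sigma$-terms.
\end{lem}

\begin{proof}
If $\Sigma$ contains $\top$, $\bot$, $\cup$ or $\cap$, let $g=\tau$ be $\top$, $\bot^c$, $x\cup x^c$ or $(x\cap x^c)^c$ respectively, and let $\kappa=\tau^c$.

If $\Sigma$ contains $1$ or $d$, then $d=1^c$ is available. Put $g=\tau=d\cp d$ and $\kappa=\tau^c\cp d$. For $|X|=1$ we get $\tau=\kappa=\varnothing$, and for $|X|=2$ we get $\tau=\kappa=\id_X$. For $|X|\ge3$ we get $\tau=X^2$ and $\kappa=\varnothing$.

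Finally, suppose that $\Sigma$ contains converse. Put
$$r=x\cp x^\smile,\qquad g=r\rs r,\qquad\tau=r\cp r\cp r\cp r\cp r,\qquad\kappa=\tau^c\cp\tau^c.$$
The valuation $x=X^2$ gives (ii). For (i), suppose $(a,b)\in g$. Since $r$ is symmetric, $X=ar\cup br$. In particular every point is in the domain of $x$, so $r$ is reflexive. Regard $r$ as a graph. It has at most two connected components. Any two points of $ar$ are at distance at most $2$, so a shortest path contains at most three points of $ar$, and likewise at most three of $br$. Its length is therefore at most $5$. Hence $\tau$ is the equivalence relation whose classes are the components. With one class we have $(\tau,\kappa)=(X^2,\varnothing)$, and with two classes we have $\kappa=\tau$.
\end{proof}

\begin{ex}
With $r=x\cp x^\smile$ and powers taken with respect to composition, the last paragraph shows that $(r\rs r)\cp r^5\approx(r\rs r)\cp r^6$ is valid. By Theorem~\ref{thm:cc}, it ceases to be valid when $x^\smile$ is replaced by a second variable.
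\end{ex}

We can now classify the reducts.

\begin{thm}\label{thm:main}
For $\Sigma\subseteq\SRA$, the following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item validity of $\Sigma$-equations is undecidable;
\item finite validity of $\Sigma$-equations is undecidable;
\item $\Sigma$ properly contains $\{\cp,{}^c\}$.
\end{enumerate}
When they hold, the valid $\Sigma$-equations are recursively inseparable from those that fail over some finite set.
\end{thm}

\begin{proof}
If (iii) fails, both problems are decidable by Proposition~\ref{prop:easy} and Theorem~\ref{thm:cc}. Assume (iii). It suffices to prove the last assertion.

Given $\mathcal D$, write $\Gamma_{\mathcal D}=\{t_1\approx\bot,\dots,t_k\approx\bot\}$. Take a switch $(g,\tau,\kappa)$ from Lemma~\ref{lem:switch} whose variable does not occur in $\Gamma_{\mathcal D}$. The term
$$(\top\cp t_1\cp\top)^c\cp\cdots\cp(\top\cp t_k\cp\top)^c$$
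has value $X^2$ under solutions of $\Gamma_{\mathcal D}$, and value $\varnothing$ under all other valuations. Let $h$ be obtained from it by replacing $\top$ everywhere by $\tau$, and consider the $\Sigma$-equation
\begin{equation}\label{eq:D}
g\cp h\cp\tau\approx g\cp h\cp\kappa.
\end{equation}

Suppose that $\mathcal D$ does not tile $\omega^2$. A valuation with $g=\varnothing$ or $\tau=\kappa$ satisfies~\eqref{eq:D}. Any other valuation has $\tau=X^2$, and then $h=\varnothing$ by Proposition~\ref{prop:tiling}(i). So~\eqref{eq:D} is valid.

If $\mathcal D$ tiles some $\mathbb Z_N^2$, combine the solution from Proposition~\ref{prop:tiling}(ii) with the valuation in Definition~\ref{df:switch}(ii). The two sides of~\eqref{eq:D} become $X^2$ and $\varnothing$, with $X$ finite. Theorem~\ref{thm:GK} completes the proof.
\end{proof}

\section{Residuated monoids of binary relations}\label{sec:lambek}

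Let $\SL=\{\cp,\backslash,/,1\}$, with $1$ interpreted as $\id_X$. We will translate every $\SRA$-equation $\varepsilon$ into a $\SL$-equation $\varepsilon^*$. In addition to undecidability, the translation transfers J\'onsson's theorem on equational bases. We recall the facts about abstract relation algebras that are needed (see~\cite{Mad06} for background).

\begin{thm}\label{thm:RA}
\leavevmode
\begin{enumerate}[\normalfont (i)]
\item \textup{(Tarski~\cite{Tar55})} A relation algebra is representable if and only if it satisfies all valid equations.
\item \textup{(J\'onsson and Tarski~\cite{JT52})} Every relation algebra is a subdirect product of simple ones. A non-trivial relation algebra is simple if and only if $\top\cp a\cp\top=\top$ for all $a\ne\bot$. A simple representable relation algebra embeds in some $\Rel(Y)$.
\item \textup{(J\'onsson~\cite{Jon91})} For every $k$, some non-representable relation algebra satisfies all valid equations in at most $k$ variables.
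\end{enumerate}
\end{thm}

\subsection{Conditions expressible by residuals}

The values of $x/x$ are preorders, and $P/P=P$ for every preorder $P$. If $P$ is reflexive, then $1/P$ is the identity on $\{\,y\mid yP=\{y\}\,\}$ and $P\backslash1$ is the identity on $\{\,y\mid Py=\{y\}\,\}$. In particular, $1/(x/x)$ is always contained in $\id_X$, an observation that goes back to Buszkowski~\cite{Bus06} (see also~\cite{Kuz23}). If $|X|\ge2$ and $Y\subseteq X$, then
\begin{equation}\label{eq:test}
1/(x/x)=\id_Y\quad\text{for}\quad x=\id_X\cup\bigl((X\setminus Y)\times X\bigr).
\end{equation}

\begin{lem}\label{lem:Lswitch}
Let $e=1/(x/x)$, $\tau=(1/e)\cp(e\backslash1)$ and $\kappa=\tau\backslash1$. Under every valuation, either $\tau=\kappa$ or $(\tau,\kappa)=(X^2,\varnothing)$. The latter holds if $x=\varnothing$ and $|X|\ge2$.
\end{lem}

\begin{proof}
If $e=\id_X$, then $\tau=\kappa=\id_X$. Otherwise $(z,z)\notin e$ for some $z$. The row of $x/x$ at $z$ then has at least two points, so $|X|\ge2$. The row and the column of $e$ at $z$ are empty, so $X\times\{z\}\subseteq1/e$ and $\{z\}\times X\subseteq e\backslash1$. Hence $\tau=X^2$ and $\kappa=\varnothing$. If $x=\varnothing$ and $|X|\ge2$, then $x/x=X^2$ and $e=\varnothing$.
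\end{proof}

As before, this lets us use $\top$ and $\bot$ until the last step. A \emph{residual system} is a finite set of conditions $t\approx\bot$, where each $t$ is a term in $\SL\cup\{\top,\bot\}$. Each of the following statements can be written as such a condition.
\begin{enumerate}[\normalfont (a)]
\item $R=X^2$. This is equivalent to $\bigl((\top\backslash R)/\top\bigr)\backslash\bot=\varnothing$.
\item $R\ne\varnothing$. This is equivalent to $\top\cp R\cp\top=X^2$.
\item $Y\cup Y'=X$, given terms $e=\id_Y$ and $e'=\id_{Y'}$. This is equivalent to $(\bot/e)\cp(e'\backslash\bot)=\varnothing$.
\item Every row of $R$ is contained in a row of $S$, written $R\sqsubseteq S$. This is equivalent to $\top\cp(S/R)=X^2$.
\item Every column of $R$ is contained in a column of $S$, written $R\sqsubseteq'S$. This is equivalent to $(R\backslash S)\cp\top=X^2$.
\end{enumerate}

Statement (d) says that $R\cp(S^c)^\smile$ has no full row, so it is the test of Lemma~\ref{lem:twist} again. In Section~\ref{sec:undec} the rows were matched by an automorphism. Here we will test orders at minimal points, which forces each row to be matched with itself.

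\begin{lem}\label{lem:compare}
Let $Y\subseteq X$ and $R,S\subseteq X^2$, and suppose that $yR\cap Y=yS\cap Y=\{y\}$ for all $y\in Y$. Then $\id_Y\cp R\sqsubseteq\id_Y\cp S$ if and only if $yR\subseteq yS$ for all $y\in Y$.
\end{lem}

\begin{proof}
For $y\in Y$ we have $y\in yR$, and the only row of $\id_Y\cp S$ containing $y$ is the row at $y$. All other rows of $\id_Y\cp R$ are empty.
\end{proof}

\subsection{Encoding relations by posets}

A \emph{letter} is a variable or the constant $1$. A \emph{basic condition} has one of the forms
$$a\cp b\approx c,\qquad a\cup b\approx c,\qquad a\cap b\approx\bot,\qquad a\approx\top,$$
where $a,b,c$ are letters.

\begin{lem}\label{lem:flat}
From a $\SRA$-equation $\varepsilon$ one can compute a finite set $\Phi$ of basic conditions such that, for every simple relation algebra $\mathbf A$, the equation $\varepsilon$ fails in $\mathbf A$ if and only if $\Phi$ has a solution in $\mathbf A$.
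\end{lem}

\begin{proof}
Let $u$ be the symmetric difference of the two sides of $\varepsilon$, written without $\cap$, $\bot$ and $d$. By Theorem~\ref{thm:RA}(ii), $\varepsilon$ fails in $\mathbf A$ if and only if $\top\cp u\cp\top\approx\top$ has a solution. Introduce a letter for each subterm. It remains to describe complement and converse. We have $b=a^c$ if and only if $a\cup b=\top$ and $a\cap b=\bot$. By the cycle law, $b=a^\smile$ if and only if $(a\cp b^c)\cap1=\bot$ and $(a^c\cp b)\cap1=\bot$. With further letters, these become basic conditions.
\end{proof}

Fix such a set $\Phi$. We count $1$ among its letters and assume, as we may, that it contains $a\cp1\approx a$ and $1\cp a\approx a$ for each of its letters $a$. We define a residual system $\Phi^*$ in which a relation on $Y$ is stored as a partial order between two copies of $Y$. The use of three copies to describe a product is a familiar device (cf.~\cite{HJ12}).

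Let $e_0,e_1,e_2,\bar e$ be terms of the form $1/(x/x)$. For each letter $a$ and each $ij\in\{01,12,02\}$, let $p_a^{ij}$ be a term of the form $x/x$. A different variable is used in each of these terms. Under a valuation, write $e_i=\id_{Y_i}$ and $\bar e=\id_{\bar Y}$. The system $\Phi^*$ begins with three groups of conditions:
\begin{enumerate}[\normalfont (F1)]
\item $Y_0,Y_1,Y_2$ are pairwise disjoint, $Y_0\ne\varnothing$, and $\bar Y=X\setminus Y_1$;
\item $p_a^{ij}=\id_X\cup[a]_{ij}$ for some relation $[a]_{ij}\subseteq Y_i\times Y_j$;
\item $[1]_{ij}$ is a bijection from $Y_i$ onto $Y_j$, for $ij\in\{01,12\}$.
\end{enumerate}
For (F1) we use (b), (c) and the fact that $\id_Y\cp\id_{Y'}=\id_{Y\cap Y'}$. For (F2) we apply (c) to the pair $e_i$, $1/p_a^{ij}$ and to the pair $e_j$, $p_a^{ij}\backslash1$. These say that all non-trivial rows of $p_a^{ij}$ are at points of $Y_i$, and all non-trivial columns are at points of $Y_j$. For (F3) we put $f=e_i\cp p_1^{ij}\cp e_j$ and require $e_j\sqsubseteq f\sqsubseteq1$ and $e_i\sqsubseteq'f\sqsubseteq'1$.

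Let $R\equiv S$ abbreviate the two conditions $e_0\cp R\sqsubseteq e_0\cp S$ and $e_0\cp S\sqsubseteq e_0\cp R$. We complete $\Phi^*$ by adding, for each $\varphi\in\Phi$, its translation $\varphi^*$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
\varphi&\varphi^*\\\hline
a\cp b\approx c&p_a^{01}\cp p_b^{12}\cp\bar e\equiv p_c^{02}\\
a\cup b\approx c&p_a^{02}\cp p_b^{02}\equiv p_c^{02}\\
a\cap b\approx\bot&e_1\cp\bigl(p_1^{01}\backslash(p_a^{02}\cp p_b^{12})\bigr)\cp e_2\approx\bot\\
a\approx\top&(e_0\backslash p_a^{02})/e_2\approx\top
\end{array}
$$

A valuation of the variables of $\Phi$ in $\Rel(Y)$ determines a \emph{standard valuation} of the variables of $\Phi^*$ over $X=Y\times\{0,1,2\}$. The variables in $e_i$ and $\bar e$ are chosen by~\eqref{eq:test}, so that $Y_i=Y\times\{i\}$ and $\bar Y=Y_0\cup Y_2$. The variable in $p_a^{ij}$ receives the partial order
$$\id_X\cup\{\,((y,i),(z,j))\mid(y,z)\in a\,\}.$$

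\begin{lem}\label{lem:code}
\leavevmode
\begin{enumerate}[\normalfont (i)]
\item If $\Phi^*$ has a solution in $\Rel(X)$, then $\Phi$ has a solution in $\Rel(Y)$ for some non-empty $Y\subseteq X$.
\item Every standard valuation satisfies \textup{(F1)--(F3)}. It satisfies $\varphi^*$ whenever the underlying valuation satisfies $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider any valuation satisfying (F1)--(F3). Identify $Y_1$ and $Y_2$ with $Y=Y_0$ through the bijections $[1]_{01}$ and $[1]_{01}\cp[1]_{12}$. Each $[a]_{ij}$ then corresponds to a relation $a_{ij}$ on $Y$, and $1_{01}=1_{12}=\id_Y$. We compute the meaning of the four translations.

At a point $y\in Y_0$, the rows of $p_a^{01}\cp p_b^{12}\cp\bar e$, of $p_a^{02}\cp p_b^{02}$ and of $p_c^{02}$ are
$$\{y\}\cup y([a]_{01}\cp[b]_{12}),\qquad\{y\}\cup y[a]_{02}\cup y[b]_{02}\qquad\text{and}\qquad\{y\}\cup y[c]_{02}.$$
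Each meets $Y_0$ only in $y$. By Lemma~\ref{lem:compare}, the first two translations say that $a_{01}\cp b_{12}=c_{02}$ and that $a_{02}\cup b_{02}=c_{02}$.

For the third, note that $p_a^{02}\cp p_b^{12}=\id_X\cup[a]_{02}\cup[b]_{12}$. If $(y,y')\in[1]_{01}$, then the column of $p_1^{01}$ at $y'$ is $\{y,y'\}$. So for $z\in Y_2$, the pair $(y',z)$ lies in the residual if and only if $(y,z)\in[a]_{02}$ and $(y',z)\in[b]_{12}$. The third translation thus says that $a_{02}\cap b_{12}=\varnothing$. The fourth says that $Y_0\times Y_2\subseteq p_a^{02}$, that is, $a_{02}=Y^2$.

In a solution of $\Phi^*$, the translations of $a\cp1\approx a$ and $1\cp a\approx a$ give $a_{01}=a_{02}=a_{12}$ for every letter $a$. Hence $a\mapsto a_{02}$ solves $\Phi$, which proves (i). A standard valuation satisfies (F1)--(F3) by construction and has $a_{ij}=a$, which proves (ii).
\end{proof}

Write $\Phi^*=\{t_1\approx\bot,\dots,t_m\approx\bot\}$, and take $\tau$ and $\kappa$ from Lemma~\ref{lem:Lswitch} with a new variable. Let $h$ be obtained from
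$$\bigl((\top\cp t_1\cp\top)\backslash\bot\bigr)\cp\cdots\cp\bigl((\top\cp t_m\cp\top)\backslash\bot\bigr)$$
by replacing $\top$ and $\bot$ everywhere by $\tau$ and $\kappa$. We define $\varepsilon^*$ to be the $\SL$-equation $h\cp\tau\approx h\cp\kappa$.

\begin{thm}\label{thm:lambek}
A $\SRA$-equation $\varepsilon$ is valid if and only if $\varepsilon^*$ is valid, and the same holds for finite validity. Consequently, validity and finite validity of $\SL$-equations are undecidable.
\end{thm}

\begin{proof}
Suppose that $\varepsilon^*$ fails in $\Rel(X)$. Then $\tau\ne\kappa$, so $(\tau,\kappa)=(X^2,\varnothing)$ by Lemma~\ref{lem:Lswitch}. Also $h\ne\varnothing$, so every $t_i$ is empty. By Lemmas~\ref{lem:code}(i) and~\ref{lem:flat}, $\varepsilon$ fails in $\Rel(Y)$ for some $Y\subseteq X$.

Conversely, suppose that $\varepsilon$ fails in $\Rel(Y)$. By Lemmas~\ref{lem:flat} and~\ref{lem:code}(ii), a standard valuation over $X=Y\times\{0,1,2\}$ solves $\Phi^*$. Giving the new variable the value $\varnothing$, we get $h=\tau=X^2$ and $\kappa=\varnothing$. So $\varepsilon^*$ fails.

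Both constructions preserve finiteness, and $\varepsilon^*$ is computable from $\varepsilon$. The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thm}\label{thm:nfb}
Let $k\ge1$. Let $\Theta$ be a set of universal sentences, each in at most $k$ variables, that are true in every $\Rel(X)$. Then some valid $\SL$-equation is not a consequence of $\Theta$. This holds even if $\Theta$ uses all the symbols of $\SRA\cup\SL$. In particular, the valid $\SL$-equations have no finite basis.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:RA}(iii), some non-representable relation algebra $\mathbf A$ satisfies all valid equations in at most $9k$ variables. By (i) it fails some valid equation $\varepsilon$. By (ii), passing to a subdirect factor, we may assume that $\mathbf A$ is simple. A subalgebra $\mathbf B$ with at most $9k$ generators satisfies every valid equation, as one sees by substituting terms in the generators for its variables. Such a $\mathbf B$ is therefore simple and representable, and it embeds in some $\Rel(Y)$.

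Let $M(\mathbf A)$ be the algebra of $3\times3$ matrices over $\mathbf A$. The Boolean operations are taken entrywise, $1$ is the identity matrix, $d=1^c$, and
$$(R\cp S)_{ij}=\bigcup_{l}R_{il}\cp S_{lj},\qquad(R^\smile)_{ij}=(R_{ji})^\smile.$$
The residuals are defined as in Section~\ref{sec:reducts}. For $\mathbf B$ as above, $M(\mathbf B)$ is a subalgebra of $M(\mathbf A)$ and embeds in $M(\Rel(Y))\cong\Rel(Y\times\{0,1,2\})$. Any $k$ matrices lie in one such $M(\mathbf B)$. Hence $M(\mathbf A)$ satisfies $\Theta$.

The equation $\varepsilon^*$ is valid by Theorem~\ref{thm:lambek}. We show that it fails in $M(\mathbf A)$. Choose a solution of $\Phi$ in $\mathbf A$ by Lemma~\ref{lem:flat}. A standard valuation assigns matrices whose entries are $\bot$, $\top$, $1$ or values of letters, so the same prescription defines a valuation in $M(\mathbf A)$.

Consider a single condition $t_i\approx\bot$. If it comes from (F1)--(F3), it concerns at most one letter. If it comes from some $\varphi^*$, it concerns $1$ and the at most three letters of $\varphi$. Let $\mathbf B$ be generated by the values of these letters. Then $t_i$ is evaluated in $M(\mathbf B)$, and in the second case $\varphi$ holds in $\mathbf B$. Embedding $\mathbf B$ in some $\Rel(Y)$ and applying Lemma~\ref{lem:code}(ii), we get $t_i=\bot$.

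Give the variable of $\tau$ and $\kappa$ the value $\bot$. The remaining calculation takes place in $M(\mathbf B_0)$, where $\mathbf B_0$ is the least subalgebra of $\mathbf A$, so it can be done with binary relations. It gives $\tau=\top$, $\kappa=\bot$ and $h=\top$. Hence $\varepsilon^*$ fails in $M(\mathbf A)$.
\end{proof}

A \emph{standard relational model} of the Lambek calculus with unit is a valuation in some $\Rel(X)$. A sequent $s_1,\dots,s_n\Rightarrow t$ of $\SL$-terms is \emph{true} in it if $s_1\cp\cdots\cp s_n\subseteq t$, where the empty product is $\id_X$. By a \emph{sound scheme} we mean an axiom or rule scheme, with finitely many premises and no side conditions, that preserves truth in each of these models.

\begin{cor}\label{cor:lambek}
The set of sequents true in all standard relational models is undecidable, and no calculus given by finitely many sound schemes derives all of them. Both statements remain true if any operations of $\SRA$, such as $\cap$ and $\bot$, are added to the language.
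\end{cor}

\begin{proof}
An equation amounts to two sequents, so undecidability follows from Theorem~\ref{thm:lambek}. A sound scheme yields a universal sentence true in every $\Rel(X)$, with one variable for each formula letter and each context letter. Every derivable sequent is a consequence of these sentences and the monoid laws. Now apply Theorem~\ref{thm:nfb}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:main} shows that composition and complement sit exactly at the boundary of decidability in the calculus of relations. Their own equational theory is as small as it could be, yet any further symbol allows a term to test a twisted zero for full rows. Section~\ref{sec:lambek} shows that the same test, together with the identity relation, recovers the Boolean operations. In particular, a finite calculus of sound schemes cannot be complete for the standard unit, which explains the need for non-standard units in~\cite{Kuz23}.

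Several questions remain.
\begin{enumerate}
\item Is validity of \emph{inclusions} between $\{\cp,{}^c\}$-terms decidable? There are non-trivial ones, such as $x\cp(y\rs z)\subseteq(x\cp y)\rs z$, so Theorem~\ref{thm:cc} does not answer this.
\item Nakamura's theorem for $\{\cp,{}^c,\cup\}$ needs only one variable. How many variables are needed for $\{\cp,{}^c,{}^\smile\}$, $\{\cp,{}^c,\top\}$ and $\{\cp,{}^c,1\}$?
\item Does any of these three signatures have a finitely based equational theory?
\item Is the equational theory of $\{\cp,\backslash,/,\bot\}$ decidable? The test for full rows is available there, but our encoding of relations by posets also uses the identity.
\end{enumerate}

\end{document}
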